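# Proper holomorphic mappings of spectral domains and of singular fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all proper holomorphic mappings between domains of $n\times n$ matrices defined by arbitrary hyperbolic conditions on the spectrum, provided that a multiple eigenvalue is allowed. Each is a holomorphic functional calculus composed with a spectrum-preserving automorphism. The proof rests on a general rigidity property of finite mappings between singular fibrations. This property also gives Alexander type theorems in every semisimple Lie algebra and for sublevel sets of polynomials.

*Keywords:* proper holomorphic mappings, spectral ball, adjoint quotient, vanishing cycles.

---

Throughout, $n\ge 2$ and $\mathcal M_n$ is the algebra of complex $n\times n$ matrices.

For $z\in\mathbb C^n$ put $P_z(\lambda):=\lambda^n+\sum_{j=1}^n(-1)^jz_j\lambda^{n-j}$. Let $\delta(z)$ be the discriminant of $P_z$, and let $\Delta:=\{\delta=0\}$. We write $z=\pi_n(\lambda_1,\dots,\lambda_n)$ when $\lambda_1,\dots,\lambda_n$ are the roots of $P_z$. Define $\sigma:\mathcal M_n\to\mathbb C^n$ by $\det(\lambda I-A)=P_{\sigma(A)}(\lambda)$. For a point $z$ and a domain $D\subset\mathbb C^n$ put
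$$\mathcal T_z:=\sigma^{-1}(z),\qquad \Omega_D:=\sigma^{-1}(D).$$
We call $\Omega_D$ a *spectral domain*. The spectral unit ball corresponds to the symmetrized polydisc $D=\pi_n(\mathbb D^n)$.

The following facts are classical (see [Kos 1963], [Vel 1972]). The mapping $\sigma$ is open, and the companion matrix gives a holomorphic section of it. Its critical points are the derogatory matrices, which form an analytic set of codimension $3$. For $z\notin\Delta$ the fibre $\mathcal T_z$ is a single conjugacy class. In particular $\Omega_D$ is connected.

A domain is called *hyperbolic* here if it contains no non-constant entire curve. Bounded domains are examples. A holomorphic mapping is *finite* if it is proper and has finite fibres. For proper mappings between domains in $\mathbb C^N$ the second condition is automatic.

There is a natural supply of mappings between spectral domains. Let
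$$g(z,\lambda)=\sum_{j=0}^{n-1}a_j(z)\lambda^j,\qquad a_j\in\mathcal O(D).$$
For $A\in\Omega_D$ and $z=\pi_n(\lambda_1,\dots,\lambda_n)\in D$ put
$$F_g(A):=g(\sigma(A),A),\qquad \varphi_g(z):=\pi_n\big(g(z,\lambda_1),\dots,g(z,\lambda_n)\big),$$
$$R_g(z):=\prod_{i<j}\frac{g(z,\lambda_i)-g(z,\lambda_j)}{\lambda_i-\lambda_j}.$$
Then $\varphi_g$ and $R_g$ are holomorphic on $D$, and
$$\sigma\circ F_g=\varphi_g\circ\sigma,\qquad \delta\circ\varphi_g=R_g^2\,\delta. \tag{1}$$
We say that $g$ is *separating* if $R_g$ has no zeros.

Alexander proved that proper holomorphic self-mappings of the Euclidean ball in $\mathbb C^N$, $N\geq2$, are automorphisms [Ale 1977]. Zwonek obtained the same conclusion for the spectral unit ball [Zwo 2008]. His proof uses the description of the proper self-mappings of the symmetrized polydisc [Edi-Zwo 2005], the Möbius automorphisms, and the homogeneity of $\mathcal T_0$. Self-mappings of the set of matrices with spectrum in a planar domain were studied in [Ber-Cha-Lon 2021]. The study of automorphisms of the spectral ball goes back to [Ran-Whi 1991], and those preserving the spectrum form an infinite-dimensional group [And-Kut 2018].

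A general spectral domain has no Möbius automorphisms, and no description of the proper mappings of its base is available. Nevertheless its proper mappings can be described completely.

**Theorem 1.** *Let $D,D'\subset\mathbb C^n$ be domains. Assume that $D'$ is hyperbolic and that at least one of them meets $\Delta$. A holomorphic mapping $F:\Omega_D\to\Omega_{D'}$ is proper if and only if*
$$F=F_g\circ H,$$
*where $H$ is an automorphism of $\Omega_D$ with $\sigma\circ H=\sigma$, the polynomial $g$ is separating, and $\varphi_g:D\to D'$ is proper.*

*In this case $F$ maps each $\mathcal T_z$ biholomorphically onto $\mathcal T_{\varphi_g(z)}$, and $\varphi_g^{-1}(\Delta)=\Delta\cap D$.*

For the spectral unit ball, $\varphi_g$ acts on the eigenvalues by a finite Blaschke product [Edi-Zwo 2005]. The last equality forces this product to be injective, which recovers Zwonek's theorem.

In general $F$ need not be injective. Let $n=2$ and let $D=D'$ be given by $|\lambda_1\pm\lambda_2|<1$. Then $g=\lambda+(z_1^2-z_1)/2$ yields a proper self-mapping of degree two. Hyperbolicity cannot be omitted, as the case $D=D'=\mathbb C^n$ shows.

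The rigidity behind Theorem 1 does not depend on matrices. By a *fibration* we mean an open surjective holomorphic mapping $p:X\to D$ between connected complex manifolds. Fix $m\ge2$. For $x\in X$ let $\mathfrak a_x(p)\subset\mathcal O_{X,x}$ be the ideal generated by all partial derivatives of orders $1,\dots,m-1$ of the components of $p$. By the chain rule it does not depend on the coordinates. Put
$$\mu_m(p):=\sum_{x\in X}\dim_{\mathbb C}\mathcal O_{X,x}/\mathfrak a_x(p).$$
Thus $0<\mu_m(p)<\infty$ exactly when these derivatives have a finite non-empty set of common zeros.

**Theorem 2.** *Let $p:X\to D$ and $q:X'\to D'$ be fibrations with $\dim X=\dim X'$ and $\dim D=\dim D'$. Assume that the critical set of $q$ has codimension at least $3$. Let $F:X\to X'$ be a finite holomorphic mapping such that $q\circ F=\varphi\circ p$ for some holomorphic $\varphi:D\to D'$. Then*
$$\deg F\cdot\mu_m(q)\le\mu_m(p),\qquad m\ge2.$$
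*In particular, if $p=q$ and $0<\mu_m(p)<\infty$ for some $m$, then $F$ is an automorphism.*

**Corollary 3.** (a) *Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $r$, and let $\chi:\mathfrak g\to\mathbb C^r$ be given by its basic invariant polynomials. Let $D,D'\subset\mathbb C^r$ be domains, with $D'$ hyperbolic and $0\in D'$. Then every proper holomorphic mapping $\chi^{-1}(D)\to\chi^{-1}(D')$ is biholomorphic.*

(b) *Let $P$ be a polynomial on $\mathbb C^N$ whose critical set has codimension at least $3$, and let $X:=\{|P|<1\}$. Assume that one of the following holds:*

- *the set of critical points of $P$ in $X$ is finite and non-empty;*
- *$P$ is homogeneous of degree at least $2$ and is not invariant under any non-zero translation.*

*Then every proper holomorphic self-mapping of $X$ is an automorphism.*

Part (b) covers, for instance, the domain $\{|\det A|<1\}$. The number $3$ is sharp: $(z_1^2,z_2^2)$ is a proper self-mapping of $\{|z_1z_2|<1\}$. Finiteness of $\mu_m$ is needed too, since one may square a variable on which $P$ does not depend.

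Two questions are not settled here. One is the case of Theorem 1 in which neither domain meets $\Delta$. It contains the question whether a smooth fibre $\mathcal T_z$ has non-injective proper self-mappings. The other is the general form of Alexander's theorem for smoothly bounded domains, on which our method gives no information.

We begin with a lemma from local algebra, for which no novelty is claimed. Its proof follows the idea behind Schlessinger's rigidity theorem for quotient singularities [Sch 1971]. Traces of differential forms are used to obstruct endomorphisms of projective varieties in [Kaw-Tot 2025]. Finite images of manifolds are studied in [Bar-Mag 2017] and in the recent preprints [Fin 2026], [Loc 2026]; we do not use these papers. The commutative algebra that we need is in [Bru-Her 1993].

**Lemma 4.** *Let $(Y,0)\subset(\mathbb C^{N+r},0)$ be an $N$-dimensional germ defined by $r$ functions $h_1,\dots,h_r$. Assume that their Jacobian matrix has rank $r$ outside a subset of $Y$ of codimension at least $3$. If there is a finite holomorphic germ $G:(\mathbb C^N,0)\to(Y,0)$, then the Jacobian matrix has rank $r$ at $0$.*

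*Proof.* The ring $R:=\mathcal O_{\mathbb C^{N+r},0}/(h_1,\dots,h_r)$ is Cohen–Macaulay and regular in codimension two. Hence it is a normal domain. It follows that $G$ is onto, of some degree $d$. The ring $S:=\mathcal O_{\mathbb C^N,0}$ is a finite $R$-module of depth $N$, because a system of parameters of $R$ is a regular sequence in $S$.

The module $M$ of holomorphic differentials of $R$ has the presentation
$$0\to R^r\to R^{N+r}\to M\to0$$
given by the Jacobian matrix. The first arrow is injective because it has generic rank $r$. Thus $M$ has projective dimension at most one.

The module $M$ is free at every prime outside the singular set. The remaining primes have height at least $3$, so there $M$ has depth at least $2$ by the Auslander–Buchsbaum formula. Hence $M$ is reflexive. This means that every holomorphic $1$-form on $Y_{\rm reg}$ near $0$ defines an element of $M$.

Let $\omega$ be a holomorphic $1$-form near $0\in\mathbb C^N$. Let $\operatorname{tr}\omega$ be the sum of its pull-backs by the $d$ local inverses of $G$. Over the complement of a set of codimension two in $Y_{\rm reg}$, the mapping $G$ has the local form $(w_1^e,w_2,\dots,w_N)$. In these coordinates one sees directly that $\operatorname{tr}\omega$ is holomorphic. By the Hartogs theorem it is holomorphic on all of $Y_{\rm reg}$.

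Identifying $1$-forms on $(\mathbb C^N,0)$ with $S^N$, we obtain $R$-linear mappings
$$M\xrightarrow{\ G^*\ }S^N\xrightarrow{\ \operatorname{tr}\ }M$$
whose composition is multiplication by $d$. So $M$ is a direct summand of $S^N$ and has depth $N$. By the Auslander–Buchsbaum formula again, $M$ is free. It has rank $N$, so it is generated by $N$ elements. This says that the Jacobian matrix has rank $r$ at $0$. ∎

The next statement is local, and both theorems depend on it. It says that a mapping of the bases which can be covered by a finite mapping must be transversal to the target fibration.

**Proposition 5.** *Let $p,q,F,\varphi$ be as in Theorem 2. Then $\varphi$ has discrete fibres, and for every $x\in X$*
$$\operatorname{im}d\varphi(p(x))+\operatorname{im}dq(F(x))=T_{q(F(x))}D'. \tag{2}$$
*Consequently, if $F(x)$ is a critical point of $q$, then $x$ is a critical point of $p$.*

*Proof.* Put $N:=\dim X$ and $r:=\dim D$. Since $p$ and $q$ are open, their fibres have pure dimension $N-r$. Suppose that $\varphi$ were constant on a germ of a curve $C$. Then $F$ would map the $(N-r+1)$-dimensional set $p^{-1}(C)$ into one fibre of $q$, which is impossible. So $\varphi$ has discrete fibres.

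Consider
$$Y:=\{(z,x')\in D\times X':\varphi(z)=q(x')\},\qquad G:=(p,F):X\to Y.$$
The set $Y$ is locally defined by $r$ equations, and its projection to $X'$ has discrete fibres. Therefore it has pure dimension $N$. The equations have rank $r$ at every point $(z,x')$ for which $x'$ is not critical for $q$. The remaining points form a subset of $Y$ of codimension at least $3$.

The germ of $G$ at $x$ is finite. By Lemma 4 the equations have rank $r$ at $G(x)$, which is (2).

Finally, suppose that $dp(x)$ is onto. The chain rule then gives $\operatorname{im}d\varphi(p(x))\subset\operatorname{im}dq(F(x))$, so by (2) the differential $dq(F(x))$ is onto. ∎

*Proof of Theorem 2.* Let $x'\in X'$ be a point with $\mathfrak a_{x'}(q)\ne\mathcal O_{X',x'}$. Then $dq(x')=0$. Take $x\in F^{-1}(x')$. By (2), $\varphi$ is locally biholomorphic at $p(x)$, so $p=\varphi^{-1}\circ q\circ F$ near $x$. The chain rule gives
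$$\mathfrak a_x(p)\subset F^*\mathfrak a_{x'}(q)\cdot\mathcal O_{X,x}.$$
The ring $\mathcal O_{X,x}$ is a free $\mathcal O_{X',x'}$-module whose rank is the local multiplicity $e(x)$ of $F$. Hence
$$\dim\mathcal O_{X,x}/\mathfrak a_x(p)\ \ge\ e(x)\,\dim\mathcal O_{X',x'}/\mathfrak a_{x'}(q).$$
The numbers $e(x)$, $x\in F^{-1}(x')$, add up to $\deg F$. Summing over $x$ and $x'$ proves the inequality. A finite mapping of degree one between manifolds is biholomorphic, which gives the last assertion. ∎

*Proof of Corollary 3.* (a) The mapping $\chi$ is open and has a holomorphic section $s$. Its critical set has codimension $3$, and its generic fibre is one orbit of the adjoint group (see [Kos 1963], [Vel 1972]). In particular the preimage of a domain is connected.

The adjoint group is generated by complex one-parameter subgroups, and $D'$ is hyperbolic. So for a proper mapping $F$ as in the statement, $\chi\circ F$ is constant on generic fibres. By continuity, $\chi\circ F=\varphi\circ\chi$ with $\varphi:=\chi\circ F\circ s$.

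There are no linear invariants, and the Killing form is a linear combination of the basic invariants of degree two. Thus the first derivatives of $\chi$ generate the maximal ideal at $0$ and have no other common zero. So $\mu_2$ equals $1$ on the target and is at most $1$ on the source. Theorem 2 gives $\deg F=1$.

(b) The polynomial $P$ is not of the form $h\circ P_1$ with $\deg h\ge2$, since its critical set would then contain a hypersurface. By the Bertini–Krull theorem [Schi 2000], all but finitely many fibres of $P$ are irreducible. All but finitely many are also smooth. It follows that $X$ is connected.

Bounded holomorphic functions on an irreducible affine variety are constant. Hence, for a proper self-mapping $F$, we have $P\circ F=\varphi\circ P$, where $\varphi$ is bounded and holomorphic on $\mathbb D$ minus a finite set. It extends to a self-mapping of $\mathbb D$.

In the first case $0<\mu_2(P)<\infty$. In the second case let $m:=\deg P$. The derivatives of order $m-1$ are linear forms, and a common zero $v$ of them satisfies $\partial_vP\equiv0$. So $v=0$ and $\mu_m(P)=1$. In both cases Theorem 2 applies. ∎

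We return to matrices. The first lemma gives the easy implication in Theorem 1 and is also needed for the other one.

**Lemma 6.** *Let $g$ be separating and put $Y:=\{(z,B)\in D\times\mathcal M_n:\sigma(B)=\varphi_g(z)\}$. Then $\Phi_g:=(\sigma,F_g):\Omega_D\to Y$ is biholomorphic. If $\varphi_g:D\to D'$ is proper, so is $F_g:\Omega_D\to\Omega_{D'}$.*

*Proof.* In the algebra $E_z:=\mathbb C[\lambda]/(P_z)$, the determinant of $1,g,\dots,g^{n-1}$ with respect to the basis $1,\lambda,\dots,\lambda^{n-1}$ equals $R_g(z)$. Indeed, for $z\notin\Delta$ it is a quotient of two Vandermonde determinants, and both sides are continuous.

Therefore $t\mapsto g(z,\lambda)$ defines an isomorphism $\mathbb C[t]/(P_{\varphi_g(z)})\to E_z$. Its inverse sends $\lambda$ to a polynomial $h(z,t)$ of degree less than $n$. By Cramer's rule the coefficients of $h$ are holomorphic in $z$. The Cayley–Hamilton theorem and the spectral mapping theorem show that $(z,B)\mapsto h(z,B)$ is the inverse of $\Phi_g$.

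If $\varphi_g$ is proper, then so is the projection $Y\to\Omega_{D'}$. ∎

Next we recall the topology of the smooth fibres (see [Bor 1953]). Let $z\notin\Delta$. An ordering of the roots of $P_z$ identifies $\mathcal T_z$ with the quotient of $GL_n(\mathbb C)$ by the diagonal subgroup. This manifold retracts onto the compact flag manifold.

Let $x_1,\dots,x_n$ be the Chern classes of the eigenline bundles. The ring $H^*(\mathcal T_z;\mathbb Q)$ is the quotient of $\mathbb Q[x_1,\dots,x_n]$ by the symmetric polynomials without constant term. Pairing with the $x_j$ identifies $H_2(\mathcal T_z;\mathbb Z)$ with the lattice $\{a\in\mathbb Z^n:\sum a_j=0\}$. We put $|a|^2:=\sum a_j^2$.

**Lemma 7.** *Let $z,w\notin\Delta$ and let $f:\mathcal T_z\to\mathcal T_w$ be proper and holomorphic. Then there is a $\kappa>0$ such that $|f_*a|^2=\kappa|a|^2$ for all $a\in H_2(\mathcal T_z;\mathbb Z)$. If $\kappa=1$, then $f$ is biholomorphic and $f_*$ is a permutation of the coordinates, up to a common sign.*

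*Proof.* The mapping $f$ is finite, of some degree $e\ge1$. By Poincaré duality $f^*$ is injective on rational cohomology. Since the two rings have the same finite dimension, it is bijective. The kernel of $\operatorname{Sym}^2H^2\to H^4$ is the line spanned by $\sum x_j^2$, and $f^*$ respects this kernel. This proves the first assertion.

Let $\kappa=1$. Then $f_*$ is an isometry of the root lattice $A_{n-1}$, hence a permutation up to sign. Put $k:=n(n-1)=\dim_{\mathbb C}\mathcal T_z$. As the $x_j$ generate the cohomology ring, $f^*$ acts by $\pm1$ on the line $H^k$.

The compact flag manifold is a totally real submanifold of $\mathcal T_z$ of real dimension $k$. Its self-intersection number is therefore its Euler characteristic up to sign, that is, $\pm n!$. Consequently $H^k_c\to H^k$ is an isomorphism, and a generator $\alpha$ of $H^k_c$ satisfies $\int\alpha^2\ne0$. We get $f^*\alpha=\pm\alpha$ and
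$$e\int\alpha^2=\int(f^*\alpha)^2=\int\alpha^2 .$$
So $e=1$. ∎

Let $\Delta^\circ$ be the set of those $z$ for which $P_z$ has one double root and $n-2$ simple roots. It is dense in $\Delta$, and $\Delta\setminus\Delta^\circ$ has codimension at least $2$ in $\mathbb C^n$. Put $Q(x):=x_1^2+x_2^2+x_3^2$ for $x\in\mathbb C^3$.

**Lemma 8.** *Let $A_0$ be diagonalizable and $z_0:=\sigma(A_0)\in\Delta^\circ$. There are coordinates $(s,x,u)\in\mathbb C^{n-1}\times\mathbb C^3\times\mathbb C^{n^2-n-2}$ centred at $A_0$, and $(s,\tau)$ centred at $z_0$, such that*
$$\sigma(s,x,u)=(s,Q(x))$$
*and $\delta/\tau$ is a unit. For small $s$ and small $\tau\ne0$, the sphere*
$$S(s,\tau):=\{(s,\sqrt\tau\,y,0):y\in\mathbb R^3,\ Q(y)=1\}\subset\mathcal T_{(s,\tau)}$$
*represents a class $a$ with $|a|^2=2$.*

*Proof.* We may assume that $A_0$ is diagonal and that its first two entries are equal. Consider the block diagonal matrices
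$$M(s,x)=\operatorname{diag}\left(\lambda I+\begin{pmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{pmatrix},\lambda_3,\dots,\lambda_n\right),$$
where $s$ is the displacement of $(\lambda,\lambda_3,\dots,\lambda_n)$ from its value at $A_0$. Let $u$ range over the matrices whose diagonal blocks vanish. On these $\operatorname{ad}A_0$ is invertible. Hence $(s,x,u)\mapsto e^uM(s,x)e^{-u}$ is locally biholomorphic.

The characteristic polynomial is $\big((t-\lambda)^2-Q(x)\big)\prod_{j\ge3}(t-\lambda_j)$. Its factors are coprime, so $s$ and $\tau=Q(x)$ are coordinates near $z_0$, and $\delta/\tau$ is a unit.

On $S(s,\tau)$ the eigenline bundles of $\lambda\pm\sqrt\tau$ are the Hopf bundle and its dual. The other eigenline bundles are trivial. ∎

*Proof of Theorem 1.* Sufficiency follows from Lemma 6. The assertions in the last sentence of the theorem follow from Lemma 6 and (1). It remains to prove necessity, so let $F$ be proper.

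Any two points of a fibre $\mathcal T_z$, $z\in D\setminus\Delta$, lie on an entire curve $t\mapsto e^{tV}Ae^{-tV}$. Since $D'$ is hyperbolic, $\sigma\circ F$ is constant on such fibres. Using the companion matrix and continuity, we get a holomorphic $\varphi:D\to D'$ with $\sigma\circ F=\varphi\circ\sigma$. Thus Proposition 5 applies. Put
$$Y:=\{(z,B)\in D\times\mathcal M_n:\sigma(B)=\varphi(z)\},\qquad G:=(\sigma,F):\Omega_D\to Y.$$

We first show that

(3) $G$ is finite and surjective, $Y$ is a manifold, $\varphi$ is proper, and $\varphi^{-1}(\Delta)\subset\Delta$.

The mapping $G$ is finite because $F$ is. For $z\notin\Delta\cup\varphi^{-1}(\Delta)$ the restriction $f_z:=F|_{\mathcal T_z}:\mathcal T_z\to\mathcal T_{\varphi(z)}$ is a finite mapping between connected manifolds of equal dimension, so it is onto. The points of $Y$ over such $z$ are dense, since $Y$ has pure dimension $n^2$. Hence $G$ is onto, and (2) shows that $Y$ is smooth.

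Let $K\subset D'$ be compact, and let $\widetilde K$ be the corresponding set of companion matrices. Since $G$ is onto, $\varphi^{-1}(K)=\sigma(F^{-1}(\widetilde K))$, which is compact. So $\varphi$ is proper.

If $\varphi(z)\in\Delta$, choose a derogatory $B\in\mathcal T_{\varphi(z)}$ and an $A$ with $G(A)=(z,B)$. By Proposition 5, $A$ is derogatory, so $z\in\Delta$. This proves (3). As $\varphi$ is onto, it also shows that $D$ meets $\Delta$ in every case.

By (3), Lemma 7 applies to $f_z$ for all $z\in D\setminus\Delta$. After locally ordering the eigenvalues, the mappings $f_z$ form a continuous family. So the number $\kappa$ is locally constant, and hence constant on $D\setminus\Delta$.

Call a point $z_0\in\Delta^\circ\cap D$ *generic* if $\varphi(z_0)\notin\Delta\setminus\Delta^\circ$. Since $\varphi$ is finite, generic points are dense in $\Delta\cap D$. We claim that

(4) if $z_0$ is generic and $A_0\in\mathcal T_{z_0}$ is diagonal, then $F(A_0)$ is derogatory.

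Suppose not. Then near $F(A_0)$ the mapping $\sigma$ is the projection of a polydisc. The spheres $S(0,\tau)$ of Lemma 8 shrink to $A_0$ as $\tau\to0$. So for small $\tau$ the image $F(S(0,\tau))$ lies in a contractible subset of a fibre, and its homology class vanishes. This contradicts $\kappa>0$.

It follows from (4) and from density that $\varphi(\Delta\cap D)\subset\Delta$. It also follows that $\varphi(z_0)\in\Delta^\circ$ and that $F(A_0)$ is diagonalizable. We now prove that

(5) $\delta\circ\varphi$ vanishes to order one at each generic $z_0$, and $\kappa=1$.

Use the coordinates of Lemma 8 at both $A_0$ and $F(A_0)$, and write $\varphi=(\varphi_1,\varphi_2)$ accordingly. The function $\varphi_2$ vanishes on $\{\tau=0\}$. The image of $d\sigma(F(A_0))$ is the hyperplane $\{d\tau=0\}$, so (2) gives $d\varphi_2(z_0)\ne0$. Hence $\varphi_2=c(s,\tau)\,\tau$ with $c(0,0)\neq0$. This is the first part of (5).

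Let $\psi(x)$ be the $x$-component of $F(0,x,0)$. Then $\psi(0)=0$ and
$$Q(\psi(x))=c(0,Q(x))\,Q(x).$$
Comparing quadratic terms shows that $L:=\psi'(0)/\sqrt{c(0,0)}$ belongs to $O(3,\mathbb C)$. For small $\tau>0$ the mappings
$$y\mapsto\frac{\psi(\sqrt\tau\,y)}{\sqrt{\tau}\,\sqrt{c(0,\tau)}}$$
send the real unit sphere into the complex quadric $\{Q=1\}$. They converge uniformly to $L$ as $\tau\to0$.

The group $O(3,\mathbb C)$ retracts onto $O(3,\mathbb R)$. So these mappings are homotopic to a real orthogonal mapping, within a bounded part of the quadric that does not depend on $\tau$. Scale back and contract the $u$-component. For small $\tau$ the whole homotopy then takes place in the coordinate neighbourhood of $F(A_0)$, and it shows that
$$F_*[S(0,\tau)]=\pm[S(\varphi(0,\tau))]\quad\text{in }H_2(\mathcal T_{\varphi(0,\tau)};\mathbb Z).$$
Both classes have squared norm $2$. Thus $\kappa=1$, and (5) is proved.

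By Lemma 7, $f_z$ is biholomorphic for $z\in D\setminus\Delta$. Together with (3) this shows that $G$ is a finite mapping of degree one between manifolds. Therefore

(6) $G:\Omega_D\to Y$ is biholomorphic.

It remains to construct $g$. Let $z\in D\setminus\Delta$. By Lemma 7 there are a sign $\varepsilon$ and a bijection $\lambda\mapsto g(z,\lambda)$ from the roots of $P_z$ to those of $P_{\varphi(z)}$ with the following property: $f_z^*$ takes the Chern class of the eigenline bundle of $g(z,\lambda)$ to $\varepsilon$ times that of $\lambda$. For $n\geq3$ the sign and the bijection are unique. For $n=2$ we make them unique by choosing $\varepsilon=1$.

The bijection is locally constant with respect to local orderings of the roots. So $g$ is holomorphic on the part of
$$\Sigma:=\{(z,\lambda)\in D\times\mathbb C:P_z(\lambda)=0\}$$
that lies over $D\setminus\Delta$. Being a root of $P_{\varphi(z)}$, it is locally bounded on $\Sigma$. The hypersurface $\Sigma$ is smooth, because its equation can be solved for $z_n$. Hence $g$ extends holomorphically to $\Sigma$.

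By Weierstrass division, $g(z,\lambda)=\sum_{j<n}a_j(z)\lambda^j$ with $a_j\in\mathcal O(D)$. By construction $\varphi_g=\varphi$.

From (1), (3) and (5) we see that $R_g$ has no zeros outside $\Delta$ and none at the generic points of $\Delta$. A non-empty zero set of $R_g$ would be a hypersurface, so $R_g$ has no zeros at all. Thus $g$ is separating.

By Lemma 6 and (6), $H:=\Phi_g^{-1}\circ G$ is an automorphism of $\Omega_D$. The two components of the equality $\Phi_g\circ H=G$ are $\sigma\circ H=\sigma$ and $F_g\circ H=F$. ∎

**References**

[Ale 1977] H. Alexander, *Proper holomorphic mappings in $\mathbb C^n$*, Indiana Univ. Math. J. 26 (1977), 137–146.

[And-Kut 2018] R. B. Andrist, F. Kutzschebauch, *The fibred density property and the automorphism group of the spectral ball*, Math. Ann. 370 (2018), 917–936.

[Bar-Mag 2017] D. Barlet, J. Magnússon, *On the nearly smooth complex spaces*, arXiv:1710.08105.

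[Ber-Cha-Lon 2021] S. Bera, V. S. Chandel, M. Londhe, *On a spectral version of Cartan's theorem*, arXiv:2105.11284.

[Bor 1953] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953), 115–207.

[Bru-Her 1993] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[Edi-Zwo 2005] A. Edigarian, W. Zwonek, *Geometry of the symmetrized polydisc*, Arch. Math. 84 (2005), 364–374.

[Fin 2026] *Finite covers and quotient singularities*, arXiv:2612.24504.

[Kaw-Tot 2025] T. Kawakami, B. Totaro, *Endomorphisms of varieties and Bott vanishing*, J. Algebraic Geom. 34 (2025).

[Kos 1963] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.

[Loc 2026] *Local structure of finite morphisms from smooth varieties*, arXiv:2612.27890.

[Ran-Whi 1991] T. J. Ransford, M. C. White, *Holomorphic self-maps of the spectral unit ball*, Bull. London Math. Soc. 23 (1991), 256–262.

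[Sch 1971] M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971), 17–26.

[Schi 2000] A. Schinzel, *Polynomials with Special Regard to Reducibility*, Cambridge University Press, 2000.

[Vel 1972] F. D. Veldkamp, *The center of the universal enveloping algebra of a Lie algebra in characteristic $p$*, Ann. Sci. École Norm. Sup. (4) 5 (1972), 217–240.

[Zwo 2008] W. Zwonek, *Proper holomorphic mappings of the spectral unit ball*, Proc. Amer. Math. Soc. 136 (2008), 2869–2874.
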